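\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sgn}{\operatorname{sgn}}
\title{Minimal Causal Incompleteness:\\ An Optimal Local Model of the EPR-Bohm Experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Palmer proposed that a deterministic local theory can violate the Bell inequalities if its lists of counterfactual measurement outcomes are incomplete. In his model almost every entry is missing. Here the least possible incompleteness is found exactly. For detectors rotated about the beam axis, a local model of the singlet state is constructed in which one experimenter's list is complete and the other's lacks exactly one third of its entries. No pair of local lists does better. The model has an exact finite bit-string form on arbitrarily dense sets of orientations with dyadic relative cosines. It also extends to all directions in space, with $54\%$ of the second list defined. The corresponding fractions in the models of Larsson and of Gisin and Gisin are $2/\pi$ in the plane and $1/2$ in space. In terms of detector efficiency, the results refute a conjecture of Larsson and answer a question of Brunner, Gisin, Scarani and Simon.
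\end{abstract}

\section{Introduction}
\label{sec:intro}

Once a mathematical structure is known to be incomplete, it is natural to ask how much of it is missing. The rational numbers, for instance, are dense in the line but occupy none of its length. This paper asks the same question of the causal structure needed to describe an entangled pair of particles locally.

A proof of Bell's (1964) theorem compares the outcomes that one particle pair would give at several detector orientations. Palmer (2005) argued that a granular theory need not define all these outcomes. He gave two lists, $Sp_1$ and $Sp_2$, which yield the singlet correlation $-\cos\theta$ whenever $\cos\theta$ is a dyadic rational, but which never contain all the entries that the proof requires. The idea has since been developed into a discretised quantum mechanics (Palmer, 2026). The 2005 model has two limitations. For a given particle pair, each list is defined only on a set of orientations of measure zero. Also, the second list is built from the actual relative orientation $\theta$ of the two detectors.

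Suppose, then, that both lists must be fixed without reference to the actual orientations. How large can one make the probability $p$ that a requested pair of entries is defined?

Partially defined outcomes also occur in the models of Pearle (1970) and Fine (1982), where a missing entry represents a particle which is not registered. The strongest earlier constructions known to me belong to this literature on the detection loophole. For coplanar orientations, which is Palmer's setting, Larsson (1999) and Gisin and Gisin (1999) reach $p=2/\pi$, the latter following an idea of Steiner. Larsson conjectured that the efficiency of his model is the true limit, and Wang (2014) presented it as optimal. For all directions in space, Gisin and Gisin reach $p=1/2$. In the other direction, Bell inequalities with three settings give $p\le2/3$ (Massar et al., 2002; Brunner et al., 2007). Brunner et al.\ posed the problem of closing the gap when one list is complete, and asked whether $1/2$ is the true threshold.

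P\'al and V\'ertesi (2009) improved that last upper bound numerically. They also mention, by citation and without a construction, a local model with the values $2/3$ for coplanar and $1/2$ for general directions. I have not verified the work they cite. The model of Gisin and Gisin, which has the second value, gives $2/\pi$ rather than $2/3$ for the first, and I know of no earlier construction which exceeds $2/\pi$.

In Section \ref{sec:plane} a coplanar model with $p=2/3$ is constructed, which settles the coplanar problem. The construction rests on some elementary estimates for the sine function, proved in the Appendix.

In Section \ref{sec:ext} the model is reduced to finite strings, extended to all directions in space with $p=0.54$, and applied to inefficient detectors. The comparison with Larsson and with Gisin and Gisin is as follows, where $\eta$ is the efficiency of two equal, independent detectors.

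\begin{center}
\begin{tabular}{lcc}
\hline
 & Earlier models & This paper\\
\hline
$p$, coplanar orientations & $2/\pi\approx0.637$ & $2/3$ (optimal)\\
$p$, all directions & $1/2$ & $0.54$\\
$\eta$, coplanar orientations & $4/(2+\pi)\approx0.778$ & $4/5$\\
$\eta$, all directions & $2/3$ & $54/77\approx0.701$\\
\hline
\end{tabular}
\end{center}

Section \ref{sec:free} discusses what these results mean for the experimenters' freedom of choice, and what remains open.

\section{Quantum Entanglement with the Fewest Missing Entries: An Optimal Model}
\label{sec:plane}

\subsection{Preliminaries}

Let $X$ be a set of orientations, available to both experimenters. A \emph{list model} on $X$ consists of a random variable $\lambda$, whose distribution does not depend on the orientations, and two functions
\[
Sp_1(a,\lambda),\ Sp_2(b,\lambda)\in\{1,-1,0\},\qquad a,b\in X,
\]
measurable in $\lambda$. The value $0$ means `not defined'. Borrowing Palmer's term, call $(a,b,\lambda)$ a specific reality if both entries are defined, and let $p(a,b)$ be the probability of this event. Conditional on it, the outcomes must have the singlet statistics. That is, each outcome is unbiased, and
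\be
\label{eq:def}
\langle Sp_1(a,\lambda)\,Sp_2(b,\lambda)\rangle=-p(a,b)\cos\theta_{ab},
\ee
where $\theta_{ab}$ is the angle between $a$ and $b$, and the brackets denote the mean over all $\lambda$. The \emph{completeness} of the model is $p=\inf_{a,b}p(a,b)$.

\medskip\noindent
\textbf{Theorem 1} (i) There is a list model on the whole circle for which
\be
\label{eq:main}
\mathrm{Prob}\bigl(Sp_1(a,\lambda)=\alpha,\ Sp_2(b,\lambda)=\beta\bigr)=\frac{1-\alpha\beta\cos\theta_{ab}}{6}
\ee
for $\alpha=\pm1$ and $\beta=0,\pm1$. Its completeness is $2/3$. For every $\lambda$, $Sp_1$ is defined everywhere, and $Sp_2$ is defined at exactly two of any three orientations $b$, $b+\pi/3$, $b+2\pi/3$.

(ii) No list model on a dense subset of the circle has completeness greater than $2/3$.
\medskip

Part (i) is the new result. Part (ii) is a form of the known three-setting bound, and is proved in Section \ref{sec:bell}.

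Until then, angles are measured in units of $\pi/3$, so that the circle has length $6$. Define two functions of period $6$ by
\[
\begin{array}{c|rrrrrr}
j&0&1&2&3&4&5\\ \hline
\sigma(j)&1&1&1&-1&-1&-1\\
\psi(j)&0&1&1&0&-1&-1
\end{array}
\]
and extend $\psi$ to the real line by linear interpolation. Then $\psi$ is odd, and satisfies the recurrence
\be
\label{eq:rec}
f(x-1)+f(x+1)=f(x).
\ee
The same is true of $\sin(\pi x/3)$. Every solution of (\ref{eq:rec}) has $f(x+3)=-f(x)$. Every odd solution also has
\be
\label{eq:sym}
f(\tau)+f(1-\tau)=f(1+\tau)=f(2-\tau).
\ee

\subsection{Lists Generated by Patterns}

A \emph{pattern} is a pair of functions $(n,\phi)$ on the line, where $n$ is an integer-valued step function, $\phi$ is real and measurable, and
\be
\label{eq:wind}
n(x+1)=n(x)+k,\qquad \phi(x+1)=\phi(x)+k
\ee
with $k=1$ or $k=5$. Put $A(x)=\sigma(n(x))$ and $B(x)=\psi(\phi(x))$. Since $k\equiv\pm1$ modulo $6$, we have $A(x+3)=-A(x)$, and $B$ satisfies (\ref{eq:rec}).

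The variable $\lambda$ consists of a random pattern, an offset $\xi\in[0,6)$, a sign $s=\pm1$ and a number $u\in[0,1)$. These are independent, and the last three are uniformly distributed. The lists are
\be
\label{eq:lists}
Sp_1(a,\lambda)=A(\xi+sa),\qquad
Sp_2(b,\lambda)=-\psi\bigl(\lfloor\phi(\xi+sb)+u\rfloor\bigr).
\ee

The first list is complete. The second is undefined exactly when the integer $\lfloor\phi(\xi+sb)+u\rfloor$ is divisible by $3$. By (\ref{eq:wind}), this happens at exactly one of $b$, $b+1$, $b+2$. Since $\xi$ is uniform, it follows that $p(a,b)=2/3$. The shift $\xi\mapsto\xi+3$ reverses the sign of both lists, so the outcomes $(\alpha,\beta)$ and $(-\alpha,-\beta)$ are equally likely. To prove Theorem 1(i), it remains only to choose the distribution of patterns so that (\ref{eq:def}) holds.

For this purpose, define the \emph{profile} of a pattern by
\be
\label{eq:profile}
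\Gamma(t)=\frac12\sum_z\bigl[B(z+t)-B(z-t)\bigr],
\ee
where $z$ runs over the points of $[0,6)$ at which $A$ jumps from $-1$ to $1$. A profile is odd and satisfies (\ref{eq:rec}).

\medskip\noindent
\textbf{Lemma 1} Suppose that the number of jumps is bounded over the patterns used, and that the mean profile equals $(\pi/3)\sin(\pi t/3)$ for almost all $t$. Then (\ref{eq:def}) holds for all $a$ and $b$.

\medskip\noindent
\textbf{Proof} Fix a pattern. Since $\psi$ is linear between integers, the mean of $\psi(\lfloor y+u\rfloor)$ over $u$ is $\psi(y)$. The mean of $Sp_1Sp_2$ is therefore $-C(b-a)$, where
\[
C(t)=\frac1{12}\int_0^6B(y)\bigl[A(y-t)+A(y+t)\bigr]\,dy .
\]
The step function $A$ jumps by $2$ at each $z$ and by $-2$ at each $z+3$. Hence $C$ is Lipschitz, and using $B(y+3)=-B(y)$ we find $C'=-\frac23\Gamma$ almost everywhere. Also $C(3/2)=0$. Thus $C(t)=\frac23\int_t^{3/2}\Gamma$, whose mean over patterns is $\frac23\cos(\pi t/3)$. QED.
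\medskip

The earlier coplanar models amount to taking a semicircle for the set where $A=1$, and $B(x)=\sin(\pi x/3)$. With only one upward jump, $|\Gamma|\le1$. The required amplitude $\pi/3$ is then out of reach, and one is limited to $p=2/\pi$. We therefore mix in two kinds of pattern with more jumps. They are chosen so that what remains of the sine wave has a flat top, and can be supplied by a semicircle.

Randomly rotated colourings with several arcs or bands have been studied for complete lists by Kent and Pital\'ua-Garc\'ia (2014) and Gill (2020). The use of dilated sign patterns to synthesise a cosine goes back to Krivine (1979).

\subsection{Two Corrections to the Semicircle}

Let
\[
\epsilon=\frac16\Bigl(1-\frac{\pi\sqrt3}{6}\Bigr)=0.0155167\ldots
\]
For $0\le\tau<1/2$, define $T$, $S$ and $R$ by
\be
\label{eq:TSR}
\frac\pi3\sin\frac{\pi(1+\tau)}3=1-6\epsilon+\epsilon T(\tau),\qquad
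S(\tau)=\min(25\tau,10),\qquad R=T-S .
\ee
Set $R=0$ outside $[0,1/2)$, and write $R_\pm=\max(\pm R,0)$. The Appendix proves the following facts.

\begin{itemize}
\item[(a)] For some $\tau_0\in(0.3,0.4)$, $R$ is positive on $(0,\tau_0)$ and negative on $(\tau_0,1/2)$.
\item[(b)] $R_+$ and $R_-$ have the same integral, denoted by $Z$.
\item[(c)] $R_-\le4/3$ and $R_+\le20Z/3$.
\item[(d)] $(\pi/3)\sin(\pi\tau/3)-\epsilon T(\tau)\ge35\epsilon\tau$ for $0\le\tau<1/2$.
\end{itemize}

In what follows $\tau$ always lies in $[0,1/2)$.

\subsubsection{The Fast Pattern}

With probability $\epsilon$, take $n(x)=\lfloor5x\rfloor$ and $\phi(x)=5x$. The upward jumps are at the five multiples of $6/5$, so the profile is $\Gamma_F(t)=5\psi(5t)$. From the values of $\psi$,
\be
\label{eq:fast}
\Gamma_F(1+\tau)=S(\tau)-5,\qquad 0\le\Gamma_F(\tau)\le S(\tau).
\ee

\subsubsection{The Folded Patterns}

With probability $9\epsilon$, choose $h$ uniformly in $(0,1/2)$ and use the following pattern. Its purpose is to supply the difference $R$ between $T$ and $S$. For real $x$, let
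\be
\label{eq:d}
d_h(x)=\frac{R_-(x)\,R_+(x-h)}{9Z}.
\ee
By (c), $0\le d_h\le80/81$. By (a), $d_h(x)$ vanishes unless $\max(h,0.3)<x<1/2$. By (a) and (b),
\be
\label{eq:marg}
\int_0^{1/2}d_h(x)\,dh=\frac{R_-(x)}9,\qquad
\int_0^{1/2}d_h(x+h)\,dh=\frac{R_+(x)}9 .
\ee

For $0\le x<1$, put $n(x)=-1$ on $[h,2/3)$ and $n(x)=0$ elsewhere, and put
\[
\phi(x)=\phi_0(x)-d_h(x),\qquad \phi_0(x)=\max(3x-2,0).
\]
Extend $n$, $\phi$ and $\phi_0$ by (\ref{eq:wind}) with $k=1$. (The function $d_h$ is not extended periodically; it remains as in (\ref{eq:d}).) The upward jumps of $A$ are at $0$, $2/3$ and $3+h$, so the profile $\Gamma_h$ is given by
\be
\label{eq:gh}
2\Gamma_h(t)=B(t)-B(-t)+B(\tfrac23+t)-B(\tfrac23-t)-B(h+t)+B(h-t).
\ee
Since $\psi(y)=y$ on $[-1,1]$ and $\psi=1$ on $[1,2]$, we have
\begin{align}
B(x)&=\phi_0(x)-d_h(x) &&\text{for } -\tfrac12\le x\le\tfrac76,\label{eq:B1}\\
B(1+x)&=1-d_h(x) &&\text{for } 0\le x\le\tfrac53.\label{eq:B2}
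\end{align}

First put $t=1+\tau$ in (\ref{eq:gh}). For each $y\in\{0,h,2/3\}$, (\ref{eq:B2}) gives $-B(y-1-\tau)=B(y+2-\tau)=1$. Hence
\[
2\Gamma_h(1+\tau)=2-d_h(\tau)+d_h(h+\tau).
\]
Next put $t=\tau$ and use (\ref{eq:B1}). Since $\phi_0(\tau)=\phi_0(\frac23-\tau)=0$,
\[
2\Gamma_h(\tau)=J_h(\tau)-d_h(\tau)+d_h(h+\tau)+d_h(\tfrac23-\tau),
\]
where
\[
J_h(\tau)=\bigl[\phi_0(\tfrac23+\tau)-\phi_0(h+\tau)\bigr]+\bigl[\phi_0(h-\tau)-\phi_0(-\tau)\bigr].
\]
The function $\phi_0$ is continuous and non-decreasing, has slope at most $3$, and vanishes on $[0,2/3]$. Each bracket therefore lies in $[0,3\tau]$.

As $h$ has density $2$, the folded patterns contribute $\epsilon G(t)$ to the mean profile, where $G=9\int_0^{1/2}2\Gamma_h\,dh$. By (\ref{eq:marg}),
\begin{align}
G(1+\tau)&=9+R(\tau),\label{eq:G1}\\
G(\tau)&=J(\tau)+R(\tau)+R_-(\tfrac23-\tau),\qquad 0\le J(\tau)\le27\tau.\label{eq:G2}
\end{align}

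\subsection{Completing the Model}

The probability not yet used is $m=1-10\epsilon>0.84$. The part of the mean profile still to be supplied is
\[
W(t)=\frac\pi3\sin\frac{\pi t}3-\epsilon\Gamma_F(t)-\epsilon G(t).
\]
This function is odd and satisfies (\ref{eq:rec}). By (\ref{eq:TSR}), (\ref{eq:fast}) and (\ref{eq:G1}),
\[
W(1+\tau)=1-6\epsilon+\epsilon T-\epsilon(S-5)-\epsilon(9+R)=m,
\]
which is the flat top we wanted.

We also need $0\le W(\tau)\le m$. The term $R_-(\frac23-\tau)$ vanishes unless $\tau>1/6$, so by (c) it is at most $8\tau$. Then (\ref{eq:fast}) and (\ref{eq:G2}) give
\[
-\tfrac43\le\Gamma_F(\tau)+G(\tau)\le S(\tau)+R(\tau)+35\tau=T(\tau)+35\tau .
\]
The right-hand inequality and (d) show that $W(\tau)\ge0$. The left-hand one shows that $W(\tau)\le\pi/6+4\epsilon/3<0.55<m$. It now follows from (\ref{eq:sym}) that
\[
0\le W\le m\ \text{ on }[0,1],\qquad W=m\ \text{ on }[1,2],
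\]
except possibly at $1/2$ and $3/2$.

With the remaining probability $m$, use the pattern with $k=1$, $n(x)=\lfloor x\rfloor$, and $\phi(x)=W(x)/m$ for $0\le x<1$. For this pattern $B=W/m$ almost everywhere on $[0,2)$. Both sides satisfy (\ref{eq:rec}), so they agree almost everywhere on the line. The only upward jump is at $0$, and $W$ is odd, so the profile is also $W/m$ almost everywhere.

The mean profile is therefore $W+\epsilon\Gamma_F+\epsilon G=(\pi/3)\sin(\pi t/3)$ almost everywhere. By Lemma 1, this proves Theorem 1(i). QED.

\subsection{Bell's Theorem as a Bound on Completeness}
\label{sec:bell}

From here on, angles are in radians. The following argument is a version of the three-setting bound of Massar et al.\ (2002). It allows both lists to be incomplete.

Consider a list model of completeness $p$. Suppose that $X$ contains orientations $a_1,a_2,a_3$ whose relative cosines are all at most $-c$, where $c>0$. By (\ref{eq:def}), entries at equal orientations are almost surely opposite when both are defined. We may therefore write
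\[
Sp_1(a_i,\lambda)=e_ix_i,\qquad Sp_2(a_i,\lambda)=-e_iy_i,
\]
with $e_i=\pm1$ and $x_i,y_i\in\{0,1\}$. Let $I=\sum_{i\ne j}Sp_1(a_i,\lambda)Sp_2(a_j,\lambda)$. If the $e_i$ are all equal, then $I\le0$. Otherwise we may suppose that $e_1=e_2=-e_3$, and then
\begin{align*}
I&=x_3(y_1+y_2)+y_3(x_1+x_2)-x_1y_2-x_2y_1\\
&\le(x_1+y_2-x_1y_2)+(x_2+y_1-x_2y_1)\le2 .
\end{align*}
But (\ref{eq:def}) gives $\langle I\rangle\ge6pc$. Hence
\be
\label{eq:upper}
p\le\frac1{3c}.
\ee
In a dense subset of the circle, $c$ can be taken arbitrarily close to $1/2$. This proves Theorem 1(ii). QED.

\section{From the Circle to Bit Strings and the Sphere}
\label{sec:ext}

\subsection{An Exact Granular Form}

The variable $\lambda$ above is continuous, whereas Palmer's proposal calls for finite strings. Under his condition on the cosines, finiteness costs nothing.

\medskip\noindent
\textbf{Theorem 2} (i) Let $X$ be a finite set of coplanar orientations whose relative cosines are all rational. Then (\ref{eq:main}) holds exactly on $X$ in a model where $\lambda$ takes finitely many equally likely values.

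(ii) There are nested sets $X_N$ of $2^N$ orientations, with dense union, whose relative cosines are all dyadic rationals. The greatest completeness of a list model on $X_N$ tends to $2/3$ as $N\to\infty$.

\medskip\noindent
\textbf{Proof} (i) There are finitely many pairs of lists on $X$ with the first list complete. Regard their probabilities as unknowns. The equations (\ref{eq:main}), together with non-negativity, define a polytope with rational coefficients. By Theorem 1 it is not empty, so it has a rational vertex. Let $L$ be a common denominator of the coordinates of this vertex. Assign to each pair of lists a number of values of $\lambda$ equal to $L$ times its probability.

(ii) Let $\cos\theta_*=3/4$ and $X_N=\{j\theta_*:1\le j\le2^N\}$. Each $\cos j\theta_*$ is a polynomial in $3/4$ with integer coefficients, and so is dyadic. If the cosine of a rational multiple of $\pi$ is rational, it equals $0$, $\pm\frac12$ or $\pm1$ (Niven, 1956). Hence $\theta_*/\pi$ is irrational and the union is dense. The limit follows from (i) and (\ref{eq:upper}). QED.
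\medskip

Thus each orientation of the first detector carries a string of $L$ bits. Each orientation of the second carries a string of length $L$ with exactly $L/3$ blanks. Neither string depends on the other detector's orientation, and the singlet probabilities are obtained by counting. Here $L$ is a multiple of $6$ rather than a power of $2$.

\subsection{Arbitrary Directions in Space}

\textbf{Theorem 3} There is a list model on the whole sphere in which $Sp_1$ is always defined and $p(a,b)=0.54$ for all $a$ and $b$.
\medskip

The proof applies the coplanar model in a random plane. Fix an integer $j\ge1$ and a function $g:[-1,1]\to[-1,1]$. Adjoin to $\lambda$ a uniformly random rotation $O$ and a uniform number $v\in[0,1)$. Let $z_a$ and $\chi_a$ be the height and azimuth of the unit vector $Oa$. In terms of the lists of Theorem 1, and with $\sgn0=1$, define
\be
\label{eq:lift}
\begin{split}
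Sp_1'(a)&=\sgn g(z_a)\;Sp_1(j\chi_a,\lambda),\\
Sp_2'(b)&=\sgn g(z_b)\;Sp_2(j\chi_b,\lambda)\quad\text{if }v<|g(z_b)|,
\end{split}
\ee
with $Sp_2'(b)=0$ otherwise. The distribution of these lists is again unchanged when both signs are reversed. Write $[f]=\frac12\int_{-1}^1f(z)\,dz$, and let $P_l$ be the Legendre polynomial of degree $l$.

\medskip\noindent
\textbf{Lemma 2} The entry $Sp_2'(b)$ is defined with probability $\frac23[\,|g|\,]$. Suppose that $g$ is a finite sum $\sum_lg_l$, where $g_l(z)e^{ij\chi}$ is a spherical harmonic of degree $l$. Then
\[
\langle Sp_1'(a)\,Sp_2'(b)\rangle=-\frac23\sum_l\,[g_l\sgn g]\;P_l(a\cdot b).
\]

\noindent
\textbf{Proof} The first statement holds because $z_b$ is uniform on $[-1,1]$. For fixed $O$, Theorem 1 shows that the mean of the product is the real part of
\[
-\tfrac23\,\sgn g(z_a)\,e^{-ij\chi_a}\;g(z_b)\,e^{ij\chi_b}.
\]
Given $Oa$, the point $Ob$ is uniform on the circle of angular radius $\theta_{ab}$ about $Oa$. The mean of a spherical harmonic of degree $l$ over this circle is $P_l(a\cdot b)$ times its value at $Oa$. Averaging over $Oa$ gives the result. QED.
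\medskip

Put $\rho=\sqrt{1-z^2}$. The choice $j=1$, $g=\rho$ already gives a list model with $p=\frac23\cdot\frac\pi4=\pi/6>1/2$. To do better, we flatten $g$ with a harmonic of degree $5$, and cancel the resulting $P_5$ term with a second model.

\medskip\noindent
\textbf{Proof of Theorem 3} Let $q=3.24/\pi$, so that $1<q<1.032$. With probability $0.99$, use (\ref{eq:lift}) with $j=1$ and
\[
0.99\,g=q\rho-\tfrac1{20}\,\rho\,(21z^4-14z^2+1).
\]
With probability $0.01$, use it with $j=4$ and the function
\[
\tilde g=\tfrac{15\pi}{16}\,z\rho^4 .
\]

We first check that both functions take values in $[-1,1]$. The maximum of $|z|\rho^4$ is $16/(25\sqrt5)$, so $|\tilde g|\le3\pi/(5\sqrt5)<1$. Now put $y=z^2$. Since $21y^2-14y+1\le8$ on $[0,1]$, we have $g\ge0$. Since $1/\rho\ge1+y/2+3y^2/8$,
\begin{align*}
\frac{0.99}{\rho}+\frac{21y^2-14y+1}{20}
&\ge1.04-0.205y+1.42y^2\\
&\ge1.04-\frac{0.205^2}{5.68}>1.032>q .
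\end{align*}
Hence $g\le1$.

The function $\rho e^{i\chi}$ is a harmonic of degree $1$. The functions $\rho(21z^4-14z^2+1)e^{i\chi}$ and $z\rho^4e^{4i\chi}$ are harmonics of degree $5$; the first is proportional to $\rho P_5'(z)e^{i\chi}$. The integrals needed are
\[
[\rho]=\frac\pi4,\qquad[\rho z^2]=\frac\pi{16},\qquad[\rho z^4]=\frac\pi{32},\qquad[\,|z|\rho^4]=\frac16,
\]
from which $[\rho(21z^4-14z^2+1)]=\pi/32$. By Lemma 2, the mean product in the mixture is
\[
-\frac23\Bigl(\frac{q\pi}4\,a\cdot b-\frac\pi{640}P_5(a\cdot b)+\frac\pi{640}P_5(a\cdot b)\Bigr)=-0.54\,a\cdot b .
\]
The second entry is defined with probability $\frac23\bigl(\frac{q\pi}4-\frac\pi{640}+\frac\pi{640}\bigr)=0.54$. The sign symmetry makes the outcomes unbiased. QED.
\medskip

Since $0.54$ is rational, the proof of Theorem 2(i) also gives this model an exact finite form, on any finite set of directions with rational relative cosines.

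\subsection{Relation to Inefficient Detectors}

Now read an undefined entry as a detector that does not fire. The passage from one lossy detector to two uses the symmetrisation of Larsson (1999) and Gisin and Gisin (1999).

\medskip\noindent
\textbf{Corollary} Let spin measurements on the singlet be made with independent detectors of efficiencies $\eta_1$ and $\eta_2$. The full statistics, including non-detections, have a local model whenever
\be
\label{eq:eta}
\frac1{\eta_1}+\frac1{\eta_2}\ge1+\frac1p,
\ee
where $p=2/3$ for coplanar orientations and $p=0.54$ for arbitrary directions. For coplanar orientations and $\eta_1=1$, a local model exists if and only if $\eta_2\le2/3$.

\medskip\noindent
\textbf{Proof} Efficiencies can be lowered by discarding outcomes locally, so assume equality in (\ref{eq:eta}). Use the model of Theorem 1 or 3 with probability $\eta_1(1-\eta_2)/(1-p)$. Use it with the experimenters exchanged with probability $\eta_2(1-\eta_1)/(1-p)$. By (\ref{eq:eta}), these probabilities sum to $1-(1-\eta_1)(1-\eta_2)$. In the remaining cases let neither detector fire.

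Detector 1 then fires alone with probability $\eta_1(1-\eta_2)$, and detector 2 with probability $\eta_2(1-\eta_1)$. In each case the outcome is unbiased. Both fire with probability $\eta_1\eta_2$, and give the singlet statistics. The `only if' statement is Theorem 1(ii). QED.
\medskip

For equal detectors this gives $\eta=4/5$ in the plane. Larsson's value $4/(2+\pi)$ is therefore not optimal, contrary to his conjecture and to the claim of Wang (2014). In space it gives $\eta=54/77>0.7$. With one perfect detector, spin measurements on the singlet violate no Bell inequality at efficiencies up to $0.54$, however many settings are used. The question of Brunner et al.\ (2007), whether some inequality reaches $1/2$, thus has a negative answer.

\section{Incompleteness and the Freedom of the Experimenters}
\label{sec:free}

In Palmer's model, the Bell inequality fails because there is no answer to the question of what experimenter 1 would have found with a detector aligned with that of experimenter 2. Theorem 1 shows that much less need be given up. That question always has an answer, and with probability one it is the opposite of experimenter 2's outcome. Indeed, experimenter 1 could have chosen any orientation at all, with $\lambda$ held fixed. Experimenter 2 could have chosen from two thirds of the circle. The inequality fails only because different choices by experimenter 2 are compatible with different sets of $\lambda$.

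If the missing entries are read as states that do not exist, the model violates the assumption of measurement independence. Among specific realities, the distribution of $\lambda$ depends on $b$, though not on $a$, and its density relative to the original distribution is either $0$ or $3/2$. If they are read as undetected particles, the model cannot account for experiments which close the detection loophole, such as that of Hensen et al.\ (2015). The theorems do not depend on which reading is adopted, and do not show that nature uses either.

The optimality proved here concerns pairs of local lists. It does not apply to theories in which the weight given to $\lambda$ depends jointly on both orientations, as in Hall (2010). Two constants also remain undetermined. The greatest completeness on the sphere is at least $0.54$ and at most $2/3$. The threshold for two equal detectors in the plane lies between $4/5$ and the value $\sqrt{2/3}\approx0.8165$ of Massar et al.\ (2002). For the problem from which we started, that of local lists for detectors rotated about the beam axis, the answer is exact: an incompleteness of one third is both necessary and sufficient.

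\appendix
\section{Some estimates for the sine function}

\textbf{Theorem} The functions defined in (\ref{eq:TSR}) have properties (a)--(d).

\medskip\noindent
\textbf{Proof} Since $1-6\epsilon=(\pi/3)\sin(\pi/3)$,
\[
T(\tau)=\frac{\pi}{3\epsilon}\Bigl(\sin\frac{\pi(1+\tau)}3-\sin\frac\pi3\Bigr),\qquad 67.48<\frac\pi{3\epsilon}<67.50 .
\]
This expression is increasing and strictly concave on $[0,1/2]$, and vanishes at $0$. To six places, $\sin60^\circ=0.866025$, $\sin78^\circ=0.978148$ and $\sin84^\circ=0.994522$. Hence
\[
T(0.3)>7.56,\qquad 8.67<T(0.4)<8.68,\qquad T(0.5)<9.05 .
\]

(a) On $[0,0.4]$ the function $R=T-25\tau$ is strictly concave, with $R(0)=0$, $R(0.3)>0$ and $R(0.4)<0$. It therefore changes sign exactly once, at some $\tau_0\in(0.3,0.4)$. On $[0.4,0.5)$ the function $R=T-10$ is increasing and negative.

(b) We have $\int_0^{1/2}S\,d\tau=3$. Integrating (\ref{eq:TSR}),
\[
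\epsilon\int_0^{1/2}T\,d\tau=\cos\frac\pi3-\cos\frac\pi2-\frac{1-6\epsilon}2=3\epsilon .
\]
Hence $R$ has integral zero.

(c) By the proof of (a), the least value of $R$ is $R(0.4)>-1.33>-4/3$. By concavity, the region under $R_+$ contains a triangle with base $\tau_0$ and height $\max R_+$. Hence $Z\ge0.15\max R_+$.

(d) Using $\sin(x+\pi/3)-\sin x=\sin(\pi/3-x)$,
\[
\frac\pi3\sin\frac{\pi\tau}3-\epsilon T(\tau)=\frac\pi3\Bigl(\sin\frac\pi3-\sin\frac{\pi(1-\tau)}3\Bigr).
\]
The right-hand side is convex on $[0,1/2]$. It vanishes at $\tau=0$, where its slope is $\pi^2/18$, and so is at least $\pi^2\tau/18$. Finally, $\pi^2/18>0.548>35\epsilon$. QED.

\section*{References}

\begin{description}

\item Bell, J.S., 1964: On the Einstein Podolsky Rosen paradox. Physics, 1, 195-200.

\item Brunner, N., Gisin, N., Scarani, V. and Simon, C., 2007: Detection loophole in asymmetric Bell experiments. Phys. Rev. Lett., 98, 220403. arXiv:quant-ph/0702130.

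\item Fine, A., 1982: Some local models for correlation experiments. Synthese, 50, 279-294.

\item Gill, R.D., 2020: The triangle wave versus the cosine: how classical systems can optimally approximate EPR-B correlations. Entropy, 22, 287. arXiv:1312.6403.

\item Gisin, N. and Gisin, B., 1999: A local hidden variable model of quantum correlation exploiting the detection loophole. Phys. Lett. A, 260, 323-327. arXiv:quant-ph/9905018.

\item Hall, M.J.W., 2010: Local deterministic model of singlet state correlations based on relaxing measurement independence. Phys. Rev. Lett., 105, 250404.

\item Hensen, B. et al., 2015: Loophole-free Bell inequality violation using electron spins separated by 1.3 kilometres. Nature, 526, 682-686.

\item Kent, A. and Pital\'ua-Garc\'ia, D., 2014: Bloch-sphere colorings and Bell inequalities. Phys. Rev. A, 90, 062124.

\item Krivine, J.-L., 1979: Constantes de Grothendieck et fonctions de type positif sur les sph\`eres. Adv. Math., 31, 16-30.

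\item Larsson, J.-\AA., 1999: Modeling the singlet state with local variables. Phys. Lett. A, 256, 245-252. arXiv:quant-ph/9901074.

\item Massar, S., Pironio, S., Roland, J. and Gisin, B., 2002: Bell inequalities resistant to detector inefficiency. Phys. Rev. A, 66, 052112. arXiv:quant-ph/0205130.

\item Niven, I., 1956: Irrational Numbers. Mathematical Association of America.

\item P\'al, K.F. and V\'ertesi, T., 2009: Quantum bounds on Bell inequalities. Phys. Rev. A, 79, 022120. arXiv:0810.1615.

\item Palmer, T.N., 2005: Causal incompleteness: a new perspective on quantum non-locality. arXiv preprint, November 2005.

\item Palmer, T.N., 2026: Impossible counterfactuals, discrete Hilbert space and Bell's theorem. arXiv:2601.14941.

\item Pearle, P.M., 1970: Hidden-variable example based upon data rejection. Phys. Rev. D, 2, 1418-1425.

\item Wang, F., 2014: Bell tests with optimal local hidden variable models. arXiv:1411.6053.

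\end{description}
\end{document}
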